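\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\pair}[2]{\langle \alpha_{#1}^\vee,#2\rangle}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Perfectness of KR crystals]
{A short proof of the perfectness of Kirillov--Reshetikhin crystals
for nonexceptional types}
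\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier, Okado and Schilling determined which Kirillov--Reshetikhin crystals of
nonexceptional type are perfect. We reprove their theorem without any combinatorial
model, by reducing it to the classically highest weight elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\geh$ be an affine Kac--Moody algebra of nonexceptional type. By a theorem of Okado
and Schilling~\cite{OS}, each Kirillov--Reshetikhin (KR) module $W^{r,s}$ of $U_q'(\geh)$
has a crystal $B^{r,s}$. The path realization of highest weight crystals in~\cite{KMN1}
calls for perfect crystals, and Hatayama et al.\ predicted which $B^{r,s}$ qualify. Put
$c_r=2$ for $r=n$ in type $B_n^{(1)}$ and for $r<n$ in type $C_n^{(1)}$, and put $c_r=1$
in all other nonexceptional cases.

\begin{conj}[{\cite[Conjecture 2.1]{HKOTT}}] \label{conj}
If $c_r$ divides $s$, then $B^{r,s}$ is perfect of level $s/c_r$. Otherwise it is not
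perfect.
\end{conj}

Type $A_n^{(1)}$ and several families in other types go back to~\cite{KMN2}, and
Kus~\cite{Kus} gave a second proof in type $A_n^{(1)}$. Schilling~\cite{S} settled the
nonspin nodes of $B_n^{(1)}$, $D_n^{(1)}$ and $A_{2n-1}^{(2)}$ using $\pm$-diagrams. Naito
and Sagaki~\cite{NS} passed from simply-laced to twisted types. Fourier, Okado and
Schilling~\cite{FOS2} combined \cite{KMN2,S,NS} with the realizations and embeddings
of~\cite{FOS1} and the connectedness theorem of~\cite{FSS} to obtain the following result.

\begin{theorem}[\cite{FOS2}] \label{thm:main}
Conjecture~\ref{conj} holds for every nonexceptional $\geh$ and all $r$ and $s$.
\end{theorem}

In these proofs one bounds the level of every element of an explicit crystal and then
lists the minimal elements, one family at a time. The proof given here does neither.
Perfectness of level $\ell$ says, in essence, that a certain matrix $N_B$ indexed by the
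dominant weights of level $k$ is zero for $k<\ell$ and is a permutation matrix for
$k=\ell$. The matrices of different KR crystals commute, and $k\La_0$ is a cyclic vector
for them. Hence $N_B$ is determined by its column $k\La_0$, which involves only the
classically highest weight elements. The only facts specific to KR modules that we quote
are the existence of the crystal and the classical decomposition. In particular no earlier
case of the conjecture is used, and the connectedness of $B^{r,s}\otimes B^{r,s}$ is proved
along the way.

Several ingredients have precedents. The expression for the classically highest weight
elements in Proposition~\ref{prop:hw} is modeled on the vectors whose norms are computed
in~\cite{OS}. The simplicity of $B^{r,s}$ is a theorem of Okado~\cite{O}. We follow his
plan of conjugating a highest weight element into the interior of a $0$-string, which he
carried out with the realizations of~\cite{FOS1}. The passage from connectedness to the
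combinatorial $R$-matrix is that of~\cite{KMN1}, and the element with
$\ve(b)=\ell\La_0$ is already singled out in~\cite{FSS}. The matrices $N_B$ count the
level-restricted paths of~\cite{KMN1,HKOTT}. They are crystal analogues of fusion matrices,
and our argument was suggested by the behavior of KR characters in the fusion ring; see
Lee's work~\cite{Lee} on the conjectures of Kirillov and Kuniba--Nakanishi--Suzuki. To our
knowledge, their commutativity has not been used before to prove perfectness.

Section~\ref{sec:def} fixes notation and states the results that we quote.
Section~\ref{sec:hw} treats the classically highest weight elements, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:ex} illustrates
the method in type $C_3^{(1)}$.

\section{Definitions and quoted results} \label{sec:def}

\subsection{Perfectness}
The Dynkin nodes $I=\{0,1,\dots,n\}$ are labeled as in~\cite{Kac,FOS2}, and $\geh_0$ is the
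subalgebra belonging to $I_0=I\setminus\{0\}$. Let $P=\bigoplus_{i\in I}\Z\La_i$, and let
$P_k^+$ be the finite set of dominant weights of level $k$. We write $\La\le\La'$ when
$\La'-\La$ is dominant. We have $\lev(\La_0)=1$, and we identify the weights of level zero
with the weights of $\geh_0$ by means of $\om_i=\La_i-\lev(\La_i)\La_0$.

The Chevalley generators are $E_i,F_i$ and the Kashiwara operators are $e_i,f_i$. The ground
field is $\Q(q)$, where $q$ is chosen so that each $q_i$ is a positive integer power of $q$.
Modules are finite-dimensional and integrable. Crystal bases $(L,B)$ are as in~\cite{Ka},
with elements taken up to sign as in~\cite{OS}. For $b\in B$ put
$\ve(b)=\sum_i\ve_i(b)\La_i$ and $\vp(b)=\sum_i\vp_i(b)\La_i$, so that
$\wt b=\vp(b)-\ve(b)$ has level zero. Tensor products obey
\begin{equation} \label{eq:tensor}
 \ve_i(b\otimes b')=\max\bigl(\ve_i(b),\ \ve_i(b')-\pair{i}{\wt b}\bigr).
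\end{equation}

\begin{definition} \label{def:perfect}
A crystal $B$ is \emph{perfect of level} $\ell>0$ if:
\begin{enumerate}
\item it is the crystal of a finite-dimensional $U_q'(\geh)$-module;
\item $B\otimes B$ is connected;
\item some weight $\la$ occurs exactly once in $B$, and
 $\wt B\subset\la-\frac1{a_0}\sum_{i\in I_0}\Z_{\ge0}\alpha_i$;
\item $\lev\ve(b)\ge\ell$ for all $b\in B$;
\item each of $\ve$ and $\vp$ takes every value in $P_\ell^+$ exactly once.
\end{enumerate}
\end{definition}

Here $a_0=2$ for $A_{2n}^{(2)}$ and $a_0=1$ otherwise. This factor, which appears
in~\cite{BFKL}, is often left out, but with the present labeling it is needed even for
$B^{1,1}$.

\subsection{KR modules}
A node is \emph{special} if a diagram automorphism takes $0$ to it. In type $A_n^{(1)}$ all
nodes are special. In the other types $\geh_0$ is $B_n$, $C_n$ or $D_n$, and we write weights
as $\la=\sum\la_i\epsilon_i$ in the usual coordinates, with
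$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $0<i<n$. Then
\begin{equation} \label{eq:alpha0}
 \alpha_0=-d(\epsilon_1+\dots+\epsilon_h),\qquad \pair{0}{\la}=-(\la_1+\la_h)/d,
\end{equation}
with $h$ and $d$ as in Table~\ref{tab}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|c|c|} \hline
 & B_n^{(1)},\ A_{2n-1}^{(2)} & D_n^{(1)} & C_n^{(1)} & D_{n+1}^{(2)} & A_{2n}^{(2)}\\ \hline
 (h,d) & (2,1) & (2,1) & (1,2) & (1,1) & (1,1)\\ \hline
 \text{special nodes} & 0,1 & 0,1,n-1,n & 0,n & 0,n & 0\\ \hline
\end{array}
\]
\caption{Tiles and special nodes \label{tab}}
\end{table}

If $r$ is special, set $\Pa=\{s\om_r\}$. If $r$ is not special, then
$s\om_r=t(\epsilon_1+\dots+\epsilon_r)$ is a rectangle with $r$ rows of length $t$. Here
$t=s$, except that $t=s/2$ for $r=n$ in type $B_n^{(1)}$. In all cases
\[
 t/d=s/c_r.
\]
Let $\Pa$ consist of the shapes $\mu_1\ge\dots\ge\mu_r\ge0$ obtained from this rectangle by
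removing tiles of height $h$ and width $d$. Explicitly, $t-\mu_i\in d\Z_{\ge0}$ for
$i\le r$; and if $h=2$, then $\mu_r=\mu_{r-1}$, $\mu_{r-2}=\mu_{r-3}$, and so on, with
$\mu_1=t$ when $r$ is odd.

\begin{theorem} \label{thm:OS}
The module $W^{r,s}$ has a crystal base. Over $U_q(\geh_0)$ it is the direct sum of the
irreducible modules of highest weights $\mu\in\Pa$, each taken once.
\end{theorem}

Both statements are in \cite[Theorem 1.1, Section 4.2 and Erratum]{OS}; the second rests
on~\cite{C,H1,H2,N}.

\subsection{General facts}
We also use four standard results.

\smallskip\noindent
\textbf{(F1)} \cite{AK}; see also \cite[Section 3]{O}. The Weyl group acts on the crystal of
a module by operators $S_w$, where $S_{s_i}$ reverses the $i$-strings. An element $b$ is
\emph{extremal} if no $S_wb$ lies in the interior of an $i$-string for any $i$. The crystal is
\emph{simple} if the weights of all extremal elements are conjugate to one weight of
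multiplicity one. Simple crystals are connected, and their tensor products are simple.

\smallskip\noindent
\textbf{(F2)} \cite[Section 2.2]{KKKO}. For absolutely irreducible modules $M,M'$ there is a
nonzero homomorphism $M\otimes M'\to M'\otimes M$, the renormalized $R$-matrix.

\smallskip\noindent
\textbf{(F3)} \cite[Chapter 8]{J}. Let $J\subsetneq I$. For $w$ in the Weyl group of $J$,
Lusztig's operator $T_w$ acts on $U_q(\geh_J)$ and on its modules, multiplicatively along
reduced words. It maps $M_\la$ bijectively to $M_{w\la}$, and $T_w(Xx)=T_w(X)T_w(x)$. If
$F_ix=0$, then $T_{s_i}x=E_i^{(m)}x$ with $m=-\pair{i}{\wt x}$. If $i\in J$ and $w\alpha_i$ is
a positive root of $\geh_J$, then $T_w(E_i)$ is a polynomial in the $E_j$ and $T_w(F_i)$ is a
polynomial in the $F_j$, $j\in J$. If $w\alpha_i=\alpha_j$ with $j\in J$, then $T_w(E_i)=E_j$.

\smallskip\noindent
\textbf{(F4)} See \cite[Section 3.2]{LOS}. For each special node $j$, the extended affine Weyl
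group contains a diagram automorphism $\sigma_j$ with $\sigma_j(0)=j$. It acts on weights of
level zero as an element of the Weyl group of $\geh_0$.

\section{Highest weight elements of KR crystals} \label{sec:hw}

Say that a module $M$ with a crystal base $(L,B)$ has \emph{type} $(r,s)$ if it has the same
character as $W^{r,s}$. We then also say that $B$ has type $(r,s)$. This slight generality
will let us twist by diagram automorphisms. Fix such an $M$, and for $\mu\in\Pa$ let
$b_\mu\in B$ be the unique $I_0$-highest weight element of weight $\mu$.

Theorem~\ref{thm:OS} gives condition (3) of Definition~\ref{def:perfect} with $\la=s\om_r$.
Since $-\alpha_0$ is a positive combination of the $\alpha_i$ with $i\in I_0$, it follows that
$f_0$ kills $b_{s\om_r}$. Thus
\begin{equation} \label{eq:top}
 \ve(b_{s\om_r})=s\lev(\La_r)\La_0,\qquad \vp(b_{s\om_r})=s\La_r.
\end{equation}
If $r$ is not special, Theorem~\ref{thm:OS} also gives
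\begin{equation} \label{eq:bound}
 |\la_i|\le t\qquad\text{for all weights $\la$ of $M$ and all $i$.}
\end{equation}

\subsection{Strings}
A weight vector has a unique \emph{string decomposition} $x=\sum_mF_i^{(m)}x_m$, where
$E_ix_m=0$, and $x_m=0$ whenever $F_i^{(m)}x_m=0$. It lies in $L$ if and only if all $x_m$ do.
Reading each string from its other end gives the same statement with $E_i$ and $F_i$
exchanged. Recall that $\genfrac{[}{]}{0pt}{}{a+m}{m}_i$ equals $q_i^{-am}$ times a unit
at $q=0$.

\begin{lemma} \label{lem:sl2}
Let $x\in L$ be a weight vector.
\begin{enumerate}
\item[(a)] If $F_ix=0$, then $E_i^{(m)}x=e_i^mx\in L$. If $E_ix=0$, then
 $F_i^{(m)}x=f_i^mx\in L$.
\item[(b)] If $E_i^{l+1}x=0$, then $F_ix\in q_i^{-l}L$.
\item[(c)] If $x$ represents $b\in B$, with $\pair{i}{\wt b}\ge0$ and $q_iF_ix\in qL$, then
 $\ve_i(b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition of $e_i$ and $f_i$. For the rest, use
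$F_ix=\sum_m[m+1]_iF_i^{(m+1)}x_m$. In (b) only $m\le l$ occurs. In (c), suppose that
$m=\ve_i(b)>0$. Then $x_m\notin qL$, and $F_i^{(m+1)}x_m\ne0$ because $\vp_i(b)\ge m$. As
$q_i[m+1]_i$ does not vanish at $q=0$, we get $q_iF_ix\notin qL$.
\end{proof}

\subsection{Removing tiles}
Suppose that $r$ is not special and $\mu\in\Pa\setminus\{s\om_r\}$. Let $p$ be the number of
rows of $\mu$ of full length $t$, and put $k=p+h\le r$. Extending rows $p+1,\dots,k$ to full
length adds $a=(t-\mu_k)/d$ tiles and produces a shape $\nu\in\Pa$. Let
\[
 w=(s_ps_{p+1}\cdots s_{k-1})\cdots(s_2s_3\cdots s_{h+1})(s_1s_2\cdots s_h),
\]
with $w=1$ if $p=0$. This reduced word moves coordinates $h+1,\dots,k$ to the left, one step at
a time, into positions $1,\dots,p$. Hence $\mu=w(\nu+a\alpha_0)$. By \eqref{eq:bound}
and~\eqref{eq:alpha0},
\begin{equation} \label{eq:nu}
 \vp_0(b_\nu)=0,\qquad \ve_0(b_\nu)=2t/d>a>0.
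\end{equation}

\begin{prop} \label{prop:hw}
We have $b_\mu=S_w\,e_0^a\,b_\nu$.
\end{prop}

\begin{proof}
The right side is an element $b$ of weight $\mu$, so we must show that $\ve_i(b)=0$ for
$i\in I_0$.

\smallskip
\emph{Lifting $b$ to $L$.}
Let $M_1$ be the sum of the weight spaces with $\la_{h+1}=\dots=\la_k=t$, and $M_2$ the sum of
those with $\la_1=\dots=\la_p=t$. When $T_w$ is applied to a weight vector of $M_1$, each factor
$T_{s_i}$ meets a vector with $\la_{i+1}=t$, which $F_i$ kills by~\eqref{eq:bound}. By (F3) and
Lemma~\ref{lem:sl2}(a), this factor acts as a power of $e_i$, with inverse a power of $f_i$.
So $T_w$ maps $L\cap M_1$ onto $L\cap M_2$ and induces $S_w$. Put
\[
 E=T_w(E_0),\qquad F=T_w(F_0).
\]
The operator $E$ lowers, and $F$ raises, each of the coordinates $p+1,\dots,k$ by $d$. Since $M_1$
is stable under $E_0$ and $F_0$, the string decomposition and Lemma~\ref{lem:sl2}(a),(b) carry
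over to $E,F$ on $M_2$, with parameter $q_0$. By (F3) for $J=\{0,\dots,k-1\}$,
\begin{equation} \label{eq:comm}
 [E,F_k]=[F,E_k]=0,\qquad [E,E_i]=0\quad\text{for $i>p$, $i\ne k$.}
\end{equation}
Indeed, a node $i>k$ is not joined to $J$; and if $p<i<k$, then $h=2$, $E_i=T_w(E_1)$ and
$[E_0,E_1]=0$.

Scale the $U_q(\geh_0)$-highest weight vector $v$ of weight $\nu$ so that it represents $b_\nu$.
Then $F_0v=0$ and $T_wv=v$, so $b$ is represented by
\[
 x=T_wE_0^{(a)}v=E^{(a)}v.
\]
We have $E_ix=0$ for $1\le i\le p$ by \eqref{eq:bound}, and for $i>p$, $i\ne k$
by~\eqref{eq:comm}. Only $i=k$ remains. Put $y=F_kv\in L\cap M_2$. Then $F_kx=E^{(a)}y$, so by
Lemma~\ref{lem:sl2}(c) it suffices to prove
\begin{equation} \label{eq:goal}
 q_kE^{(a)}y\in qL.
\end{equation}

\smallskip
\emph{The tile is a domino.}
Coordinate $p+1$ of the weight of $Fy$ is $t+1$. Hence $Fy=0$ and $E^{(a)}y\in L$.

\smallskip
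\emph{The tile is a single box.}
Let $g$ be the $k$-th coordinate of $\alpha_k$. Thus $g=1$ if $k<n$, while $g=2$ if $k=n$, which
happens only in type $A_{2n}^{(2)}$. In both cases $q_k=q_0^{2g}$. Put $j=\pair{k}{\nu}$. Since
$\pair{k}{\mu}=j-a$, we have $1\le a\le j$.

The vector $z=F_k^{(j)}v\in L\cap M_2$ has $k$-th coordinate $t-gj$, so
$Fz\in q_0^{gj-2t}L$ by \eqref{eq:bound} and Lemma~\ref{lem:sl2}(b). Moreover $F_kFz=0$, because
its weight has coordinate $k+1$ equal to $t+1$ if $k<n$, and coordinate $n$ equal to $-t-1$ if
$k=n$. Since $y=E_k^{(j-1)}z$, \eqref{eq:comm} and Lemma~\ref{lem:sl2}(a) give
\[
 Fy=E_k^{(j-1)}Fz\in q_0^{gj-2t}L.
\]
Take the string decomposition $y=\sum_mE^{(m)}y_m$, with $Fy_m=0$ and $y_m\in L$. The $k$-th
coordinate of the weight of $y_m$ is $t-g+m$. So only $m\le g$ occurs, and
\[
 Fy=\sum_{m\ge1}[2t-2g+m+1]_0\,E^{(m-1)}y_m.
\]
Comparing the last two displays yields $y_m\in q_0^{g(j-2)+m}L$ for $m\ge1$. Now
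\[
 E^{(a)}y=\sum_m\genfrac{[}{]}{0pt}{}{a+m}{m}_0E^{(a+m)}y_m .
\]
The term $m=0$ lies in $L$. The other terms lie in $q_0^{-g}L$, because
\[
 g(j-2)+m-am\ \ge\ g(j-2)-g(j-1)\ =\ -g.
\]
As $q_k=q_0^{2g}$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Consequences}

\begin{corollary} \label{cor:eps}
If $r$ is not special, then $\ve_0(b_\mu)=(t+\mu_h)/d$ for all $\mu\in\Pa$.
\end{corollary}

\begin{proof}
By \eqref{eq:alpha0}, the claim is that $\vp_0(b_\mu)=(t-\mu_1)/d$. If $\mu_1=t$, this follows
from~\eqref{eq:bound}. Otherwise $p=0$, so $b_\mu=e_0^ab_\nu$ with $a=(t-\mu_1)/d$, and
\eqref{eq:nu} applies.
\end{proof}

\begin{corollary} \label{cor:R}
If $B$ and $B'$ have types $(r,s)$ and $(r',s')$, then $B\otimes B'$ is connected and isomorphic
to $B'\otimes B$.
\end{corollary}

\begin{proof}
An extremal element of $B$ is conjugate to an extremal element of $I_0$-dominant weight, which must
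be some $b_\mu$. If $\mu\ne s\om_r$, then $S_w^{-1}b_\mu$ lies in the interior of a $0$-string by
Proposition~\ref{prop:hw} and~\eqref{eq:nu}. Hence $\mu=s\om_r$, and $B$ is simple. The same holds
for $B'$. By (F1), the crystals $B$, $B'$, $B\otimes B'$ and $B'\otimes B$ are connected.

Consider any one of the four corresponding modules, with lattice $L$. Its top weight space is
spanned by one vector $v$, chosen to represent a crystal element $u$. By connectedness and
Nakayama's lemma, the Kashiwara operators generate both $L$ and the crystal from $v$. Again by
connectedness, every nonzero vector of $L/qL$ is sent by some product of Kashiwara operators to a
vector with nonzero coefficient of $u$. So every nonzero submodule contains $v$, and the module is
irreducible. Having a one-dimensional weight space, it is absolutely irreducible.

Thus the homomorphism in (F2) is an isomorphism. Scale it to match the chosen top vectors. Since it
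commutes with the Kashiwara operators, it then matches the lattices and the crystals.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Conditions (1) and (3) of Definition~\ref{def:perfect} hold for every $B^{r,s}$ by
Theorem~\ref{thm:OS}, and condition (2) holds by Corollary~\ref{cor:R}. We turn to (4) and (5).

\subsection{Commuting matrices}
For $k\ge0$, let $V_k$ be the $\Q$-vector space with basis $[\La]$, $\La\in P_k^+$. The crystal $B$
of a module acts on $V_k$ by
\[
 N_B[\La]=\sum_{b\in B,\ \ve(b)\le\La}[\La+\wt b].
\]
This makes sense because $\La+\wt b=(\La-\ve(b))+\vp(b)$ is dominant. By~\eqref{eq:tensor},
$\ve(b\otimes b')\le\La$ if and only if $\ve(b)\le\La$ and $\ve(b')\le\La+\wt b$. Therefore
$N_{B\otimes B'}=N_{B'}N_B$, and Corollary~\ref{cor:R} gives
\begin{equation} \label{eq:commute}
 N_BN_{B'}=N_{B'}N_B\qquad\text{for $B$, $B'$ of any types $(r,s)$, $(r',s')$.}
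\end{equation}

\begin{lemma} \label{lem:cyclic}
Let $X$ be an endomorphism of $V_k$ that commutes with $N_{B^{i,1}}$ for all $i\in I_0$. If
$X[k\La_0]=0$, then $X=0$.
\end{lemma}

\begin{proof}
Let $\hgt:P\to\Q$ be linear with $\hgt(\La_0)=0$ and $\hgt(\alpha_i)=1$ for $i\in I_0$. We show
$X[\La]=0$ by induction on the height of $\La\in P_k^+$. If $\La\ne k\La_0$, choose $i\in I_0$ with
$\La_i\le\La$. Then $\La'=\La-\om_i$ lies in $P_k^+$, has smaller height, and satisfies
$\La'\ge\lev(\La_i)\La_0$. By \eqref{eq:top} and condition (3),
\[
 N_{B^{i,1}}[\La']=[\La]+\text{terms of smaller height}.
\]
Now apply $X$.
\end{proof}

An element with $\ve(b)\le k\La_0$ is an $I_0$-highest weight element. So for $B$ of type $(r,s)$,
\begin{equation} \label{eq:column}
 N_B[k\La_0]=\sum_{\mu\in\Pa,\ \ve_0(b_\mu)\le k}[k\La_0+\mu].
\end{equation}

\begin{corollary} \label{cor:sigma}
Each $\sigma_j$, acting on $V_k$ by $[\La]\mapsto[\sigma_j\La]$, commutes with every
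$N_{B^{r,s}}$.
\end{corollary}

\begin{proof}
By \eqref{eq:top} and Corollary~\ref{cor:eps}, the vector \eqref{eq:column} depends only on the type
of $B$. By \eqref{eq:commute} and Lemma~\ref{lem:cyclic}, so does $N_B$. Twisting $W^{r,s}$ by
$\sigma_j$ relabels the arrows of its crystal and replaces $N_B$ by $\sigma_jN_B\sigma_j^{-1}$. By
(F4) it preserves the character, and hence the type.
\end{proof}

\subsection{The minimal level}
From now on let $B=B^{r,s}$ and $\ell=\lceil s/c_r\rceil$. Define a special node $j$ as follows.
If $r$ is special, let $j=r$. If not, let $j=1$ when $h=2$ and $r$ is odd, and $j=0$ otherwise. Put
\[
 \La^\circ=\begin{cases}
  \ell\La_j & \text{if $c_r\mid s$,}\\
  (\ell-1)\La_j+\La_r & \text{if $c_r\nmid s$.}
 \end{cases}
\]

\begin{prop} \label{prop:column}
We have $N_B[k\La_0]=0$ for $k<\ell$, and $N_B[\ell\La_0]=[\La^\circ]$.
\end{prop}

\begin{proof}
If $r$ is special, then $\lev(\La_r)=c_r=1$ and \eqref{eq:top} gives the claim. Otherwise, by
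\eqref{eq:column} and Corollary~\ref{cor:eps}, we have to minimize $\mu_h$ on $\Pa$. The minimum is
$0$ if $t/d=s/c_r$ is an integer, and $d/2$ if it is not. It is attained by just one shape $\mu$: all
$r$ rows have this minimal length, except that $\mu_1=t$ when $j=1$. In both cases
$\ve_0(b_\mu)=\ell$. In the first case $\mu=\ell\om_j$, where $\om_0=0$. In the second case
$\mu=(\ell-1)\om_j+\om_r$ and $\lev(\La_r)=1$. So $\ell\La_0+\mu=\La^\circ$.
\end{proof}

By \eqref{eq:commute} and Lemma~\ref{lem:cyclic}, $N_B$ vanishes on $V_k$ for all $k<\ell$. Since
every $b\in B$ contributes a term to $N_B[\ve(b)]$, we conclude that
\[
 \min_{b\in B}\lev\ve(b)=\ell.
\]
So condition (4) holds, and $\ell$ is the only level at which $B$ can be perfect. For
$\La\in P_\ell^+$, the inequality $\ve(b)\le\La$ now forces equality. The entries of $N_B$ on
$V_\ell$ are therefore the numbers
\[
 \#\{b\in B\mid\ve(b)=\La,\ \vp(b)=\La'\},\qquad \La,\La'\in P_\ell^+ .
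\]
Thus \emph{$B$ is perfect if and only if $N_B$ permutes the basis of $V_\ell$.}

\subsection{The case $c_r\mid s$}
By \eqref{eq:commute} and Corollary~\ref{cor:sigma}, the endomorphism $N_B-\sigma_j$ of $V_\ell$
commutes with all $N_{B^{i,1}}$. It kills $[\ell\La_0]$ by Proposition~\ref{prop:column}. Hence
$N_B=\sigma_j$ by Lemma~\ref{lem:cyclic}, and $B$ is perfect of level $s/c_r$. We also see that
$\vp(b)=\sigma_j\ve(b)$ for every minimal element $b$, that is, whenever $\lev\ve(b)=\ell$.

\subsection{The case $c_r\nmid s$}
Here either $\geh=C_n^{(1)}$ and $r<n$, or $\geh=B_n^{(1)}$ and $r=n$. Classically, $C=B^{1,1}$ is the
crystal of the vector representation. Its weights are the $\pm\epsilon_i$, together with $0$ in type
$B_n^{(1)}$, and $N_C[\ell\La_0]=[\ell\La_0+\om_1]$. If $N_B$ permuted the basis of $V_\ell$, then
\[
 N_C[\La^\circ]=N_CN_B[\ell\La_0]=N_B[\ell\La_0+\om_1]
\]
would be a single basis vector, different from $[\La^\circ]$. But $\La_r\le\La^\circ$. In type
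$C_n^{(1)}$, the elements of $C$ of weights $\epsilon_{r+1}$ and $-\epsilon_r$ both have $\ve=\La_r$,
so $N_C[\La^\circ]$ has at least two terms. In type $B_n^{(1)}$, the element of weight $0$ has
$\ve=\La_n$, so $[\La^\circ]$ occurs in $N_C[\La^\circ]$. In neither case is $B$ perfect. This
completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples in type $C_3^{(1)}$} \label{sec:ex}

We revisit the three crystals whose minimal elements are listed in \cite[Section 5]{FOS2}. Here
Corollary~\ref{cor:eps} reads $\ve_0(b_\mu)=(s+\mu_1)/2$.

\subsection{The crystal $B^{2,2}$}
The shapes $(2,2)$, $(2)$, $\emptyset$ have $\ve_0=2,2,1$. So $N_{B^{2,2}}$ fixes $[\La_0]$ and is the
identity on $V_1$. There are four minimal elements, one with $\ve=\vp=\La_i$ for each $i$.

\subsection{The crystal $B^{2,1}$}
On $V_1$, the matrix $A=N_{B^{1,1}}$ is the adjacency matrix of the path
$\La_0,\La_1,\La_2,\La_3$. Both $N_{B^{2,1}}$ and $A^2-1$ send $[\La_0]$ to $[\La_2]$, so
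\[
 N_{B^{2,1}}=A^2-1=\begin{pmatrix}0&0&1&0\\0&1&0&1\\1&0&1&0\\0&1&0&0\end{pmatrix}.
\]
Thus $\ve$ takes the values $\La_0,\dots,\La_3$ with multiplicities $1,2,2,1$, and condition (5) fails.

\subsection{The crystal $B^{2,3}$}
The shapes $(3,3)$, $(3,1)$, $(1,1)$ have $\ve_0=3,3,2$. Both $N_{B^{2,3}}$ and $N_{B^{2,1}}$ send
$[2\La_0]$ to $[\La_0+\La_2]$, so they agree on $V_2$. Of the $14$ elements of $B^{2,1}$, six have
$\lev\ve=1$ and eight have $\lev\ve=2$. Hence $B^{2,3}$ has $6\cdot4+8=32$ minimal elements, in
agreement with the list in~\cite{FOS2}, whereas $P_2^+$ has only $10$ elements.

\end{document}
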